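\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\word}{\operatorname{word}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{The Optimal Time--Approximation Tradeoff\\ for Submodular Orienteering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Submodular Orienteering one seeks a length-bounded $s$--$t$ walk in a
directed graph whose vertex set has maximum value under a monotone submodular
function. For every $q\ge2$ we give a deterministic
$O(1+\log n/\log q)$-approximation with running time $n^{O(q)}$. Hence the rate
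$\varepsilon\log n$ is achievable in polynomial time for every fixed
$\varepsilon>0$, and $O(\log n/\log\log n)$ is achievable in time
$n^{O(\log^\varepsilon n)}$. This improves on the rate
$2^{O(\sqrt{\log n\log\log n})}$ of Rohwedder and on the subsequent rate
$O(\log n)$ of Belgi and Nutov.

We also prove that the tradeoff is optimal over its whole range: with $n^q$
value queries, even randomized algorithms have rate $\Omega(\log n/\log q)$.
In particular, no polynomial-time algorithm has rate $o(\log n)$. This bound
needs no complexity assumption.
\end{abstract}

\section{Introduction}

An instance of Submodular Orienteering consists of a directed graph on a set
$V$ of $n\ge2$ vertices, nonnegative rational arc lengths, vertices $s,t$, a
budget $C$, and a nonnegative monotone submodular function $f$ on $V$, given by
a value oracle. An $s$--$t$ walk is \emph{feasible} if its length is at most
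$C$. We look for a feasible walk $P$ whose vertex set has the largest value
$f(P)$, and we denote this value by $\OPT$. Running times suppress a polynomial
factor in the encoding length of the numbers.

Chekuri and P\'al~\cite{CP05} introduced the problem and gave an
$O(\log n)$-approximation in quasi-polynomial time. Variants of their Recursive
Greedy algorithm reach $O(\log n/\log\log n)$ in time
$n^{O(\log^{1+\varepsilon}n)}$~\cite{CP05,GN20}. Progress in polynomial time is
recent. Rohwedder and Zenklusen~\cite{RZ26} obtained the rate
$O(n^\varepsilon)$, Rohwedder~\cite{Roh26} improved it to
$2^{O(\sqrt{\log n\log\log n})}$, and Belgi and Nutov~\cite{BN26} reached
$O(\log k)$, where $k\le n$ is the number of distinct vertices on an optimal
walk. This raises the question of how much time it takes to go below a
logarithm, and in particular whether $O(\log n/\log\log n)$ is possible in
polynomial time.

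We answer both questions. Our main theorem is the following algorithm.

\begin{theorem}\label{thm:main}
For every integer $q\ge2$ there is a deterministic algorithm with running time
$n^{O(q)}$ that, on every feasible instance, returns a feasible walk $P$ with
\[
  f(P)\ge\frac{f(Y)}{8\bigl(1+22\lceil\log_q(2|Y|+4)\rceil\bigr)}
\]
for every set $Y$ of vertices lying on a common feasible walk. In particular,
its approximation rate is $O(1+\log n/\log q)$.
\end{theorem}

Taking $q=2^{O(1/\varepsilon)}$, and solving instances with
$n\le2^{O(1/\varepsilon)}$ by enumeration, gives the rate
$\max\{1,\varepsilon\log n\}$ in time $n^{2^{O(1/\varepsilon)}}$. Any
$q\to\infty$ gives the rate $o(\log n)$, and
$q=\lceil\log^\varepsilon n\rceil+1$ matches the best previous quasi-polynomial
rate in time $n^{O(\log^\varepsilon n)}$. In strictly polynomial time, the gain
over~\cite{BN26} is an arbitrarily large constant factor. Our second theorem
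shows that no more can be gained.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ with the following property. Let $q(n)\ge2$ be any
function with $q(n+1)\le2q(n)$. Every algorithm that makes at most $n^{q(n)}$
value queries has approximation rate greater than $c\log n/\log q(n)$ for
infinitely many $n$. This holds for randomized algorithms, judged by their
expected value, and for series-parallel DAGs without a length bound.
\end{theorem}

Thus the best rate in time $n^{\Theta(q)}$ is $\Theta(1+\log n/\log q)$, and for
small fixed $\varepsilon$ the rate $\varepsilon\log n$ costs time
$n^{2^{\Theta(1/\varepsilon)}}$. Theorem~\ref{thm:lower} concerns the oracle
model; it makes no claim about explicitly given coverage functions.

Known reductions carry the algorithm over to related problems.

\begin{corollary}\label{cor:applications}
For every integer $q\ge2$, deterministic time $n^{O(q)}$, where $n$ is the
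input size, suffices for
\begin{enumerate}
\item rate $O(1+\log n/\log q)$ for maximizing a monotone submodular function
over the common independent sets of two matroids that have a prescribed size,
and hence over bipartite perfect matchings;
\item rate $O((1+\log g/\log q)\log g)$ for undirected Group Steiner Tree with
$g\ge2$ groups.
\end{enumerate}
\end{corollary}

The first item follows from the reduction in~\cite[Theorem~3]{CRSVZ26}, which
loses a constant factor. For the second, we argue as in~\cite{CP05,BN26}. Guess
a root and, within a factor two, the optimal cost. The doubled optimal tree is a
closed walk on which at most $g$ vertices meet all groups. So each call to
Theorem~\ref{thm:main} covers a $1/O(1+\log g/\log q)$ fraction of the remaining
groups at a constant multiple of the optimal cost.

\subsection{Technical overview and comparison to previous algorithms}

If Recursive Greedy guesses $q$ vertices per call, its depth and its rate are
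both of order $H=\lceil\log_q n\rceil$. A partial solution then depends on about
$qH$ guesses, and the running time is $n^{O(qH)}$. Our task is to remove $H$
from the exponent without letting $q$ enter the loss per level. Rohwedder's
rooted subgraphs~\cite{Roh26} avoid the guesses, but their losses multiply over
the levels.

We use instead the history exchanges of Hajiaghayi and Yun~\cite{HY26}, in the
form given by Belgi and Nutov~\cite{BN26}. A partial path is written as a word.
Each letter stands for a small amount of value, and the last letter names the
endpoint. A dynamic program extends its words letter by letter. To keep their
number small, it may exchange a word for another one with the same length and
last letter. The new word can use up value that the optimal path would collect
later, but no more than the value of the suffix that changed.

For words $w,w'$ of equal length, let $\Delta(w,w')$ be that length minus the
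length of their longest common prefix. Our main lemma bounds the amortized size
of the exchanges.

\begin{lemma}\label{lem:search}
Let $\mathcal L$ be a nonempty prefix-closed set of words over an alphabet
$\Sigma$, given by a membership oracle. Let $N,q\ge2$ be integers and
$H=\lceil\log_qN\rceil$. In deterministic time $(N|\Sigma|)^{O(q)}$ we can
compute a set $\mathcal S\subseteq\mathcal L\times\mathbb Z_{\ge0}$ such that:
\begin{enumerate}
\item $\mathcal S$ contains the empty word, paired with $0$.
\item If $(w,\phi)\in\mathcal S$, $|w|<N$, $z\in\Sigma$, and $wz\in\mathcal L$,
then some $(w',\phi')\in\mathcal S$ has $|w'|=|w|+1$, last letter $z$, and
\[
  \phi'+\Delta(wz,w')\le\phi+22H.
\]
\end{enumerate}
\end{lemma}

Belgi and Nutov~\cite[Lemma~6]{BN26} obtain amortized size $O(\log N)$ in
polynomial time, which corresponds to $q=2$. What is new is the dependence on
$q$, with a constant $22$ that does not grow with $q$. Our proof does not use
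their lemma.

The length constraint is removed by the slack rounding
of~\cite[Section~5]{Roh26}, which we need in the following form. A
\emph{leveled DAG} has arcs only from each level to the next. A \emph{full path}
meets all levels.

\begin{lemma}\label{lem:preprocessing}
Given a feasible instance and $k\in[n]$, we can construct in polynomial time a
family of leveled DAGs with $k+2$ levels, in which every vertex represents a
vertex of $V$ and lies on a full path, such that:
\begin{enumerate}
\item For every set $Y$ of $k$ vertices on a common feasible walk, some full
path of some DAG represents all vertices of $Y$.
\item From any full path we can compute in polynomial time two feasible walks
that together visit all vertices it represents.
\end{enumerate}
\end{lemma}

For the lower bound, the starting point is the recursive composition of Halperin
and Krauthgamer~\cite{HK03}: nesting $h$ instances with constant gap gives a gap
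of order $h$. To resist $n^q$ queries, an instance has to hide about
$m=q\log n$ bits. Nesting $h$ such instances takes size $m^{O(h)}$, which limits
the gap to $\log n/\log\log n$ even for constant $q$. We instead spread one
string of $\Theta(m)$ bits over $h$ nested layers, at size $(m/h)^{O(h)}$. A
binary hierarchy of tests forces every good path to commit, approximately, to a
whole codeword of a locally testable code. We then penalize all codewords except
a secret one.

\subsection{Other related work}

The problem is hard to approximate within $\log^{1-\varepsilon}n$ unless NP has
quasi-polynomial Las Vegas algorithms~\cite{CP05,HK03}. Under stronger
assumptions, including the Projection Games Conjecture, the Group Steiner Tree
bound of Grandoni, Laekhanukit, and Li~\cite{GLL19} excludes the rate
$o(\log k/\log\log k)$ in quasi-polynomial time. For additive rewards, Zhao and
Xiao~\cite{ZX26} give a constant rate in directed graphs. Arborescences behave
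differently from walks: Directed Steiner Tree has no polynomial-time algorithm
with an effectively subpolynomial rate unless
$\mathrm{FPT}=\mathrm W[1]$~\cite{HY26}.

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$ and $a^+=\max\{a,0\}$. Logarithms are binary unless
a base is shown. We may assume $f(\emptyset)=0$, so that $f$ is subadditive, and
we write $f(v\mid X)=f(X\cup\{v\})-f(X)$. On a DAG from
Lemma~\ref{lem:preprocessing}, we evaluate $f$ on the represented vertices; this
preserves monotonicity and submodularity. The function $\Delta$ satisfies the
triangle inequality.

\subsection{Organisation}

Section~\ref{sec:algorithm} defines the algorithm behind
Lemma~\ref{lem:search}. Section~\ref{sec:guarantee} bounds its exchanges and
converts this bound into an approximation rate. Section~\ref{sec:runtime} counts
its steps and concludes Theorem~\ref{thm:main}, and Section~\ref{sec:length}
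supplies Lemma~\ref{lem:preprocessing}. Section~\ref{sec:lower} proves
Theorem~\ref{thm:lower} and can be read on its own.

\section{Algorithm}\label{sec:algorithm}

We work in the setting of Lemma~\ref{lem:search}. We may assume $q\le N$, since
replacing a larger $q$ by $N$ does not change $H$.

We first describe the idea. A word is cut into $O(qH)$ blocks whose lengths are
powers of $q$. As in exponential histograms~\cite{DGIM02}, whenever there are
$2q$ blocks of one length, the oldest $q$ are fused. The stored words form a
tree with one block per node. Put $K\approx(N|\Sigma|)^{O(1/H)}$. If every node
had $K^{O(1)}$ children, the tree would have the desired size. A fused block,
however, has $K^{O(q)}$ possibilities.

We therefore limit the use of a fused block. Give each word a \emph{key}, such
that words with equal keys may be exchanged. A fused node is allowed only a
$1/K$ fraction of the number of keys allowed below its parent. If it exceeds
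this limit, we lift the limit and redirect to it all words that lie below its
limited siblings and have one of its keys. Fewer than $K$ siblings can exceed
the limit in this way, so a node whose limit was lifted is again one of few.
Moreover, there are only $K^H$ keys, so at most $H$ blocks of a word are limited
at any time. This fact bounds both the number of words and the rate at which we
must save for future exchanges.

The formal version needs three further devices. A \emph{rank} records how
strongly a node is limited. When a node is replaced, its descendants are copied,
and a \emph{counter} raises their rank after many such copies. Finally, the
search restarts after every overflow, and \emph{versions} ensure that the
siblings of the overflowing node start again with no keys.

\subsection{Formal definition of the algorithm}

A key is an element of
$\mathcal K=[N]\times\Sigma\times\{0,\dots,22HN\}$. Let $K\ge50q$ be the least
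integer with $K^H\ge|\mathcal K|$. Set
\[
  \beta=13q,\qquad \theta(0)=0,\qquad \theta(r)=\beta^{r-1}\quad(r\ge1).
\]

\paragraph{Nodes.}
The algorithm grows a rooted tree. The \emph{path} of a node $v$ is the sequence
of nodes from the root to $v$, without the root. Every node $y$ other than the
root has a \emph{scale} $j(y)\ge0$, a \emph{block} of $q^{j(y)}$ letters, a rank
$r(y)\ge0$, and a counter $c(y)\in\{0,\dots,12q-1\}$. These never change.
Concatenating the blocks on the path of $v$ gives $\word(v)$, whose length we
denote by $|v|$. The \emph{age} of a node $y$ on this path is
$a_v(y)=|v|-|y|+1$. With sums over the path of $v$, define the potential and the
capacity
\begin{align*}
  \Phi(v)&=\sum_y\Bigl(3r(y)a_v(y)+\bigl(c(y)+16(H-j(y))\bigr)q^{j(y)}\Bigr),\\
  \capa(v)&=K^{H-\sum_y\theta(r(y))}.
\end{align*}
The triple $\key(v)$ consists of $|v|$, the last letter of $\word(v)$, and
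$\Phi(v)$.

\paragraph{Tables and lists.}
Every node $y$ has a table $T_y$. It maps some keys to nodes in the subtree of
$y$ that have those keys. For every node $x$, scale $j$, and rank $r$ there is
also a list. We call it \emph{the list of} each child of $x$ with scale $j$ and
rank $r$, and only such children will be put into it. Tables and lists are
initially empty.

\paragraph{Operations.}
There are four ways to obtain a node.
\begin{itemize}
\item $\textsc{Append}(x,z)$ is a child of $x$ with block $z$, rank $H$, and
counter $0$.
\item $\textsc{Fuse}(y)$ requires that the last $q$ nodes $y_1,\dots,y_q=y$ on
the path of $y$ have equal scale. It is a sibling of $y_1$ whose block is the
concatenation of their blocks, with rank $1+\max_i r(y_i)$ and counter $0$.
\item $\textsc{Lower}(y)$ requires that $y$ is in its list. It is a sibling of
$y$ with the same block, rank $r(y)-1$, and counter $0$.
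\item $\textsc{Copy}(x,y)$ requires that $y$ is a child of the origin of $x$,
defined below. It is a child of $x$ with the block of $y$. Its rank and counter
are $(r(y),c(y)+1)$ if $c(y)<12q-1$, and $(r(y)+1,0)$ otherwise.
\end{itemize}
In the last three cases, $y$ is the \emph{origin} of the result. The
\emph{version} of the result is the current length of its list. If the same
operation was called earlier with the same arguments and the same version, it
returns the same node as before. Otherwise it creates a new node, even if some
other node carries identical data. Thus every node has at most one origin.

Suppose $y$ is on the path of $v$ and is the origin of $x$. To \emph{replace $y$
by $x$ in $v$}, go through the nodes $y'$ after $y$ on this path in order,
setting $x\leftarrow\textsc{Copy}(x,y')$ for each, and finally set
$v\leftarrow x$. This preserves $\word(v)$.

\medskip
\noindent\begin{minipage}{\linewidth}
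\hrule\smallskip
\textbf{Algorithm 1: Search with capacities}
\smallskip\hrule
\begin{tabbing}
\hspace{2em}\=\hspace{1.4em}\=\hspace{1.4em}\=\kill
1\>$S\leftarrow\{\text{root}\}$ \quad(a new \emph{round}; nodes, tables, and lists are kept)\\
2\>\textbf{for} $i=0,\dots,N-1$, each $u\in S$ with $|u|=i$, and each $z$ with $\word(u)z\in\mathcal L$ \textbf{do}\\
3\>\>$v\leftarrow\textsc{Append}(u,z)$\\
4\>\>\textbf{while} the path of $v$ has $2q$ nodes of one scale \textbf{do}\\
5\>\>\>let $y$ be the $q$th of them; replace $y$ by $\textsc{Fuse}(y)$ in $v$\\
6\>\>\textbf{while} the list of some $y$ on the path of $v$ contains a node $y'$ with $\key(v)\in T_{y'}$ \textbf{do}\\
7\>\>\>$v\leftarrow T_{y'}[\key(v)]$; replace $y'$ by $\textsc{Lower}(y')$ in $v$\\
8\>\>\textbf{for} $y$ equal to the root, and then each node on the path of $v$ in order \textbf{do}\\
9\>\>\>\textbf{if} $\key(v)\notin T_y$, set $T_y[\key(v)]\leftarrow v$\\
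10\>\>\>\textbf{if} $|T_y|>\capa(y)$, put $y$ into its list and \textbf{go to} line 1\\
11\>\>$S\leftarrow S\cup\{v\}$\\
12\>\textbf{return} $\mathcal S=\{(\word(v),\Phi(v)):v\in S\}$
\end{tabbing}
\hrule
\end{minipage}
\medskip

We say that $y$ \emph{overflows} if the test in line~10 succeeds.

\section{Approximation guarantee}\label{sec:guarantee}

\subsection{The exchange guarantee}

We begin with the shape of the paths.

\begin{lemma}\label{lem:shape}
On the path of $v$, the scales are always nonincreasing and smaller than $H$.
Each scale occurs at most $2q$ times, and at most $2q-1$ times in lines 6--11.
Every node $y$ on the path satisfies
\begin{equation}\label{eq:age}
  q^{j(y)}\le a_v(y)\le4q^{j(y)+1}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction over the execution. After line~3, only scale $0$ can occur $2q$
times. A fusion at scale $j$ leaves $q$ nodes of that scale and puts one node of
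scale $j+1$ in front of them, so again at most one scale occurs $2q$ times. At
least $q^{j+1}$ letters follow the new node. This gives the lower bound
in~\eqref{eq:age}. It also gives $2q^{j+1}\le N$, and hence $j+1<H$. Line~7
switches to a node stored earlier in line~9 and keeps that node's scales and
ages. Finally, $a_v(y)$ is at most the total length of the blocks of scale at
most $j(y)$, which is at most $2q\cdot2q^{j(y)}$.
\end{proof}

In particular, $\Phi(v)$ is a nonnegative integer.

\begin{lemma}\label{lem:potential}
Every iteration for a pair $(u,z)$ reaches line~8 after $O(HN)$ executions of
lines 5 and~7. At that point $\word(v)$ belongs to $\mathcal L$, has length
$|u|+1$, ends in $z$, and satisfies
\begin{equation}\label{eq:step}
  \Phi(v)+\Delta(\word(u)z,\word(v))\le\Phi(u)+22H.
\end{equation}
Moreover, $\key(v)\in\mathcal K$, and only nodes of positive rank overflow.
\end{lemma}

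\begin{proof}
Assume the lemma for all earlier iterations. We follow the changes of $\Phi(v)$.

\smallskip\noindent\emph{Appending.}
We have $\capa(u)\ge1$, because $u$ is the root or passed line~10 with a
nonempty table. Since $r\le\theta(r)$, the ranks on the path of $u$ sum to at
most $H$. Their ages grow by one, which adds at most $3H$. The new node adds
$3H+16H$. Thus $\Phi(v)\le\Phi(u)+22H$ after line~3.

\smallskip\noindent\emph{Copying.}
Copying a node of scale $j$ raises its term by at most $q^j$. This is clear if
the counter grows. If the counter is reset, then by~\eqref{eq:age} the change is
at most $12q^{j+1}-(12q-1)q^j=q^j$. So when a node of age $a$ is replaced, the
copies of the later nodes add less than $a$ in total.

\smallskip\noindent\emph{Fusing.}
Let $y$ in line~5 have scale $j$ and age $a$. The fused node has age $a$, and
the $q$ nodes it replaces have age at least $a$. The rank terms therefore grow
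by at most $3a$. The scale terms drop by $16q^{j+1}$, and the counters
disappear. Including the copies, the change is at most $4a-16q^{j+1}\le0$. The
word is unchanged. Each iteration has fewer than $H$ fusions.

\smallskip\noindent\emph{Exchanging.}
In line~7, the stored node has the same length, last letter, and potential as
$v$, and its word is in $\mathcal L$. The siblings $y,y'$ have the same scale
$j$, hence the same age $a$. The two words share the word of the parent, so
their $\Delta$-distance is at most $a-1+q^j\le2a$. The node $y'$ overflowed
earlier and so has positive rank. Lowering it releases at least $3a$, and the
copies add less than $a$. Thus $\Phi(v)$ drops by at least $2a\ge2$.

\smallskip
The triangle inequality now gives~\eqref{eq:step}. By induction
$\Phi(v)\le22H|v|$ throughout. This bounds the number of exchanges and shows
$\key(v)\in\mathcal K$. Hence the root cannot overflow. Keys are inserted from
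the top, so every key of a table also lies in the table of the parent. A node of
rank $0$ has the capacity of its parent, which has just passed line~10.
Therefore it cannot overflow either.
\end{proof}

In a round that reaches line~12, every iteration reaches line~11. The returned
set therefore has both properties of Lemma~\ref{lem:search}.
Section~\ref{sec:runtime} shows that such a round occurs in time.

\subsection{The output guarantee}

Consider a DAG from Lemma~\ref{lem:preprocessing}. Set $N=2(k+2)$ and
$\Lambda=22\lceil\log_qN\rceil$, and fix a unit $\tau>0$. Following the clock
idea of~\cite{HY26}, we let a vertex occupy more letters if it gains more value.
For a full path $(v_1,\dots,v_{k+2})$, put
\[
  b_i=\min\bigl\{N,\lfloor f(v_i\mid\{v_1,\dots,v_{i-1}\})/\tau\rfloor\bigr\}.
\]
Encode the path by writing, for each $i$ in order, the \emph{run}
$(v_i,b_i),(v_i,b_i-1),\dots,(v_i,0)$. Let $\mathcal L$ consist of all prefixes
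of such encodings. Every path starting in the first level extends to a full
path, so membership in $\mathcal L$ can be tested in polynomial time.

\begin{lemma}\label{lem:output}
Every word of length $N$ in $\mathcal L$ yields a full path of value at least
$N\tau/2$. If some full path $P^*$ has $f(P^*)\ge(1+\Lambda)N\tau$, then the set
$\mathcal S$ of Lemma~\ref{lem:search} contains a word of length $N$.
\end{lemma}

\begin{proof}
A word of length $N$ meets at most $N/2$ runs. Their numbers $b_i$ thus sum to
at least $N/2$, which proves the first claim.

Suppose $\mathcal S$ contains no word of length $N$. We trace $P^*$ through
$\mathcal S$, starting with the empty word. If the current word $w$ ends in
$(v,b)$ with $b>0$, let $z=(v,b-1)$. Otherwise let $z$ be the letter that starts
the run of the next vertex of $P^*$ after the word $w$. In both cases
$wz\in\mathcal L$, and we move to the pair given by Lemma~\ref{lem:search}.
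Since the last letter is preserved, we can continue. The trace never reaches
length $N$, so it completes the last run of $P^*$ after $T<N$ steps. The sizes
$\Delta$ of its exchanges sum to at most $\Lambda T$.

Let $X$ collect the vertices of all words seen so far. We bound the growth of
$f(X)$. A run with $b_i=N$ is too long to be completed, in the trace or within
one of its words. So the marginal value that defines any completed run is less
than $\tau$ times the length of the run.

When the trace starts a run with $(v,b)$, submodularity shows that $f(X)$ grows
by less than $(b+1)\tau$. The trace spends $b+1$ steps on this run. These
increases thus total at most $T\tau$. When $wz$ is exchanged for $w'$, a vertex
of $w'$ that is not in $wz$ has its complete run within the last
$\Delta(wz,w')$ letters of $w'$. Indeed, its run does not start in the common
prefix and is not the last run. Adding these vertices in order raises $f(X)$ by
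at most $\Delta(wz,w')\tau$. In the end $X$ contains $P^*$, so
\[
  f(P^*)\le f(X)\le(1+\Lambda)T\tau<(1+\Lambda)N\tau.\qedhere
\]
\end{proof}

\section{Running time and proof of the main theorem}\label{sec:runtime}

We bound the lists first, then the degrees in the tree, and then the number of
rounds.

\begin{lemma}\label{lem:lists}
The tables of the nodes in one list have pairwise disjoint key sets. A list for
rank $r$ has fewer than $K^{\theta(r)}$ members.
\end{lemma}

\begin{proof}
Lists do not change during a round. In line~8, every node on the path of $v$ was
returned by an operation in the current round. This remains true after an
exchange: the new path consists of the old path up to the parent of $y$,
followed by a lowered node and copies. Hence a node receives keys only while its
version equals the length of its list. In particular, the table of a node in a
list never changes again.

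Suppose $y$ overflows. Its list has been the same whenever $y$ received a key.
By line~6, none of these keys belongs to the table of a member of the list. This
proves disjointness. At this moment, each of the disjoint key sets, including
that of $y$, has more than $\capa(y)$ elements. All of them lie in the table of
the parent $x$, and
\[
  |T_x|\le\capa(x)=K^{\theta(r(y))}\capa(y).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:degree}
Throughout the execution, every node has at most $K^{2\beta^r}$ children of any
given scale and of rank at most $r$.
\end{lemma}

\begin{proof}
Stop the execution at any time. Let $D_r$ be the largest such number of
children, and put $D_{-1}=0$. We use induction on $r$. The hypothesis and
$\beta\ge2q$ give $D_{r-1}\le D_{r-1}^q\le K^{\beta^r}$.

Fix a node $x$ and a scale. For a child of rank $r$ and counter $0$, we count
the possible arguments of the operation that created it.
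\begin{itemize}
\item \textsc{Append} occurs only for $r=H$, and has
$|\Sigma|\le K^H\le K^{\beta^r}$ choices.
\item \textsc{Fuse} has at most $D_{r-1}^q$ choices.
\item \textsc{Lower} has fewer than $K^{\theta(r+1)}=K^{\beta^r}$ choices, by
Lemma~\ref{lem:lists}.
\item \textsc{Copy} has at most $D_{r-1}$ choices, since $x$ has at most one
origin.
\end{itemize}
Each choice occurs in at most $K^{\theta(r)}$ versions. A child with counter
$c>0$ is a copy of a child of the origin of $x$ that has the same scale and rank
and counter $c-1$. By induction on $c$, over all nodes $x$, there are at most
$4K^{\beta^r+(c+1)\theta(r)}$ children with rank $r$ and counter $c$. Summing
over the $12q$ counters gives
\[
  D_r\le D_{r-1}+48q\,K^{\beta^r+12q\theta(r)}
     \le K^{\beta^r+12q\theta(r)+1}\le K^{2\beta^r}.
\]
Here we used $K\ge50q$ and $12q\theta(r)+1\le\beta^r$, which also holds for
$r=0$.
\end{proof}

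\begin{proof}[Proof of Lemma~\ref{lem:search}]
Only the running time remains. Let $M$ be the number of nodes of capacity at
least $1$ that are ever created. By Lemma~\ref{lem:shape}, the path of such a
node has at most $2qH$ nodes and one of at most $(2q+1)^H$ scale sequences. Its
ranks satisfy $\sum r(y)\le\sum\theta(r(y))\le H$, which leaves at most
$2^{2qH+H}$ rank sequences. Since $\beta^r\le1+\beta\theta(r)$, we also have
$\sum\beta^{r(y)}\le15qH$. Lemma~\ref{lem:degree} gives
\[
  M\le(2q+1)^H\,2^{2qH+H}\,K^{30qH}=K^{O(qH)}.
\]
Now $2^H\le q^H\le N^2$ and $K^H\le\max\{(50q)^H,2^H|\mathcal K|\}$. Hence
$M=(N|\Sigma|)^{O(q)}$.

Every aborted round extends a list. The parent of this list has capacity at
least $1$, its scale is less than $H$, and its rank is at most
$\Phi(v)\le22HN$. By disjointness, no list has more than $|\mathcal K|$ members.
So there are at most $1+22H^2N|\mathcal K|M$ rounds. Each has at most
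$M|\Sigma|$ iterations, and each iteration makes polynomially many operations
and table lookups. Capacities are handled through their exponents. The total
time is $(N|\Sigma|)^{O(q)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $k\in[n]$, consider each DAG from Lemma~\ref{lem:preprocessing}. Let
$P^*$ be its best full path and $f_1$ its largest singleton value, so that
$f_1\le f(P^*)\le(k+2)f_1$. If $f_1=0$, any full path will do. Otherwise apply
Lemma~\ref{lem:search} for every
\[
  \tau=\frac{2^if_1}{(1+\Lambda)N},\qquad0\le i\le\log(k+2).
\]
For one of these, $f(P^*)/2\le2^if_1\le f(P^*)$. Lemma~\ref{lem:output} then
gives a full path of value at least $f(P^*)/(4(1+\Lambda))$. The better of its
two feasible walks keeps half of this value. We return the best walk found. For
$k=|Y|$, some DAG has $f(P^*)\ge f(Y)$, which proves the guarantee. Both $N$ and
$|\Sigma|$ are polynomial in $n$, so the time is $n^{O(q)}$.
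\end{proof}

\section{Instance simplification}\label{sec:length}

The argument is that of~\cite[Section~5]{Roh26}, arranged so that the number of
levels depends only on $k$; compare also~\cite[Section~3.2]{BN26}.

\begin{proof}[Proof of Lemma~\ref{lem:preprocessing}]
Let $d$ denote shortest-path distance, and call $C-d(s,v)-d(v,t)$ the
\emph{slack} of $v$. We build one DAG for each $j\in[k]$ and each vertex $w$ of
slack $\sigma\ge0$. Levels $0$, $j$, and $k+1$ contain only $s$, $w$, and $t$,
respectively. Every other level contains all vertices of slack at least
$\sigma$. The slacks of $s$ and $t$ are also at least $\sigma$.

For $v$ in level $i$, set $\pi_i(v)=d(s,v)$ if $i\le j$, and
$\pi_i(v)=C-\sigma-d(v,t)$ if $i\ge j$. The definitions agree at $w$. Join $u$ in
level $i-1$ to $v$ in level $i$ if $d(u,v)<\infty$. This arc has length $d(u,v)$
and \emph{reduced length} $d(u,v)+\pi_{i-1}(u)-\pi_i(v)$, which is nonnegative
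by the triangle inequality. A full path of length $L$ has reduced length
$L-C+\sigma$.

If $\sigma=0$, keep only the arcs of reduced length zero. Otherwise round the
reduced lengths down to multiples of $\sigma/(k+1)$. Make $k+2$ copies of each
vertex to record the rounded sum so far, which starts at $0$ and may not exceed
$\sigma$. In both cases, delete the vertices that lie on no full path. Every
full path of length at most $C$ survives. Every surviving full path has reduced
length at most $2\sigma$, and so has length at most $C+\sigma$.

For the first property, order $Y$ as it is visited, and let $w$ be an element of
minimum slack and $j$ its position.

For the second, let $v_0,\dots,v_{k+1}$ be a full path and $L_i$ its length up
to $v_i$. Take the largest $i$ with $L_i+d(v_i,t)\le C$; the index $0$
qualifies. Joining $v_0,\dots,v_i,t$ by shortest paths gives a feasible walk. If
$i\le k$, then
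\[
  L_{i+1}>C-d(v_{i+1},t)\ge d(s,v_{i+1})+\sigma.
\]
So going from $s$ directly to $v_{i+1}$ and then following the path saves more
than $\sigma$. This gives the second feasible walk.
\end{proof}

\section{Query lower bound}\label{sec:lower}

Notation in this section is independent of that of the algorithm. We use one
external result, the existence of good locally testable
codes~\cite{DELLM22,PK22}: there are constants $D$ and $\kappa_0>0$ and, for
infinitely many $N$, a binary matrix with $N$ columns and at most $D$ ones in
each row and column, such that its kernel $\mathcal C$ has dimension and minimum
distance at least $\kappa_0N$, and every vector at Hamming distance $d$ from
$\mathcal C$ violates at least $\kappa_0d$ rows.

We write bits as $\pm1$. Delete zero rows, and duplicate some rows once so that
their number $m=\Theta(N)$ is a power of two. View each row as a \emph{check}
$R$, that is, a $D$-tuple listing its positions, with repetitions if needed. Put
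$\Omega_R=\{A|_R:A\in\mathcal C\}$. Every position lies in at least one and at
most $2D$ checks. Hence, for a constant $\kappa\in(0,1)$ and infinitely many
$m$:
\begin{enumerate}
\item[(C1)] $|\mathcal C|\ge2^{\kappa m}$, and distinct codewords differ on at
least $\kappa m$ checks.
\item[(C2)] If a string $a$ has $a|_R\notin\Omega_R$ for at most $\alpha m$
checks, then some codeword differs from $a$ on at most $\alpha m/\kappa$ checks.
\end{enumerate}
Our goal is the following construction.

\begin{lemma}\label{lem:instance}
Let $h$ be a power of two with $2\le h\le m/2$. There are a series-parallel DAG
with $n_0\le(m/h)^{O(h)}$ vertices and normalized monotone submodular functions
$f_\circ$ and $f_A$, $A\in\mathcal C$, with values in $[0,1]$, such that:
\begin{enumerate}
\item Every $s$--$t$ path has value at most $1/h$ under $f_\circ$.
\item For every $A$, some $s$--$t$ path has value $1$ under $f_A$.
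\item For every vertex set $X$, at most $16hn_0$ codewords $A$ have
$f_A(X)\ne f_\circ(X)$.
\end{enumerate}
\end{lemma}

We fix the constants now. Choose $\zeta\in(0,1/2)$ so small that
\begin{equation}\label{eq:zeta}
  (\mathrm e/\zeta)^{2\zeta}\,2^{2D\zeta}\,(1-\kappa)^{1-2\zeta}\le2^{-\zeta}.
\end{equation}
Put $\varepsilon=\kappa\zeta/(32D)$ and $\eta_i=\varepsilon/(4i^2)$, so that
$2\sum_{i\ge1}\eta_i\le\varepsilon$. Let $w_i=w_0(i+1)^5$, where the integer
$w_0$ is so large that
\begin{equation}\label{eq:width}
  (4^i+1)\exp(-w_{i-1}\eta_i^2/8)\le\eta_i/2
  \quad\text{and}\quad
  2^{-\zeta w_i}\le4^{-i}/32\qquad\text{for all }i\ge1.
\end{equation}
This is possible because $w_{i-1}\eta_i^2=w_0\varepsilon^2i/16$.

\subsection{Layers, strategies, and admissible functions}

Fix a recursive bisection of the set of all checks. A \emph{layer} is given by a
set $Q$ of this bisection, with halves $Q_1,Q_2$, and a \emph{width} $w$. A
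\emph{question} is an element of $(Q_1\times Q_2)^w$; it has $w$ coordinates
with two places each. An \emph{answer} gives, for each of the $2w$ places, an
element of $\Omega_R$, where $R$ is the check in that place. These elements need
not be consistent with each other.

A \emph{chain} is a sequence of layers. A \emph{transcript} consists of a
question and an answer for each layer. A \emph{strategy} chooses the answer in
each layer as a function of the questions up to that layer. We identify a
strategy $P$ with its set of transcripts. The \emph{honest} strategy $P_A$
always answers with the restrictions of the codeword $A$.

Each chain defines a series-parallel DAG. The empty chain gives one vertex.
Otherwise, take a sequence of junction vertices with one gap for each question
of the first layer. In each gap, connect in parallel one copy of the graph of
the remaining chain for each answer. The vertices other than junctions
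correspond to transcripts, and the source--sink paths correspond to strategies.
A layer multiplies the number of vertices by at most
$3|Q|^{2w}2^{2Dw}=|Q|^{O(w)}$.

For a vector $x\ge0$ indexed by transcripts and a set $B$ of transcripts, let
$x(B)$ be $\sum_{\sigma\in B}x_\sigma$ divided by the number of question
sequences. Let $\|x\|$ be this quantity for the set of all transcripts. Thus
$\|\one_P\|=1$ for every strategy $P$.

A function $F$ on a unit cube has \emph{diminishing returns} if
$F(x+d)-F(x)\ge F(y+d)-F(y)$ whenever $x\le y$, $d\ge0$, and all arguments lie
in the cube. Among nondecreasing functions, this property is preserved by
composition. Indeed, let $G$ be the vector of inner functions and put
$d'=G(y+d)-G(y)$. Then $0\le d'\le G(x+d)-G(x)$, so
\[
  F(G(x+d))-F(G(x))\ge F(G(x)+d')-F(G(x))\ge F(G(y)+d')-F(G(y)).
\]
Convex combinations, the function $1-\prod_i(1-x_i)$, and nonnegative linear
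forms truncated at $1$ are all nondecreasing with diminishing returns.

Call a function $F$ on $[0,1]$-vectors indexed by transcripts \emph{admissible}
if it is nondecreasing, has diminishing returns, and satisfies
$0\le F(x)\le\min\{1,\|x\|\}$. On indicator vectors it is then a normalized
monotone submodular function. Its \emph{waste}
\[
  W_F(x)=\|x\|-F(x)
\]
is nonnegative. It is also nondecreasing, since $F(x+d)-F(x)\le F(d)\le\|d\|$.
We say that $F$ \emph{accepts} $A$ if $F(\one_{P_A})=1$.

For admissible $F,F'$ on two chains, define a function on their concatenation by
\[
  (F\circ F')(x)=F\bigl((F'(x^\sigma))_\sigma\bigr),
\]
where $\sigma$ ranges over the transcripts of the first chain and $x^\sigma$ is
the part of $x$ on the extensions of $\sigma$. This function is admissible, and
it accepts $A$ if both $F$ and $F'$ do. The function $\Av(x)=\min\{1,\|x\|\}$ is
admissible and accepts every codeword. For a strategy $P$ and $\rho\in[0,1]$,
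the waste of $\Av\circ F'$ at $\rho\one_P$ is the average waste of $F'$ over the
strategies obtained by fixing the questions of the first chain.

\subsection{Comparison tests}

An \emph{entry} is a pair $e=(R,d)$ with $d\in[D]$. It refers to the $d$th
position of the check $R$. To \emph{plant} $e$ at a coordinate of a layer is to
put $R$ in the appropriate place of that coordinate. The \emph{bit read} is then
the $d$th bit answered for that place. For a strategy and a layer $L$, let
$\mu_L(e)$ be the expected bit read when $e$ is planted at a uniformly random
coordinate of $L$ and all other places of the chain are filled uniformly.

A \emph{comparison test} on a chain is specified by two layers $L^0,L^1$,
possibly equal, a number $r$ not exceeding their widths, and a distribution of
pairs $(e^0,e^1)$ of entries referring to the same position. We require that the
check of $e^b$ is uniform on the set of $L^b$ or on one of its halves. The
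\emph{discrepancy} of a strategy is
\[
  \gamma=\E\,\bigl|\mu_{L^0}(e^0)-\mu_{L^1}(e^1)\bigr|.
\]
We turn discrepancy into waste by an $r$-fold product of the complementary-sets
gadget of Lund and Yannakakis~\cite{LY94}.

Given pairs $\mathbf e=((e_i^0,e_i^1))_{i\in[r]}$ and $T\in\{0,1\}^r$, draw
questions as follows. For each of the one or two layers, choose a uniformly
random injection of $[r]$ into its coordinates. Plant $e_i^{T_i}$ in $L^{T_i}$
at the image of $i$, and fill all other places uniformly. A transcript with
these questions has a \emph{signature} in $\{\pm1\}^r$, whose $i$th component is
$(-1)^{T_i}$ times the $i$th bit read. Let $y_{\mathbf e,T,\xi}(x)$ be the
expected sum of $x_\sigma$ over the transcripts with these questions and
signature $\xi$. The function of the test is
\[
  F(x)=\E_{\mathbf e,\xi}\Bigl[1-\prod_{T\in\{0,1\}^r}
       \bigl(1-\min\{1,y_{\mathbf e,T,\xi}(x)\}\bigr)\Bigr],
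\]
where the $r$ pairs are drawn independently and $\xi$ is uniform.

\begin{lemma}\label{lem:test}
The function $F$ is admissible and accepts every codeword. Let $\Theta,\eta>0$
satisfy $(\Theta+1)\exp(-r\eta^2/8)\le\eta/2$. Then, for every strategy $P$ with
discrepancy $\gamma$ and every $\rho\in[0,1]$,
\[
  W_F(\rho\one_P)\ge\frac\rho8\min\{1,\rho\Theta\}\,(\gamma-2\eta)^+.
\]
\end{lemma}

\begin{proof}
Monotonicity and diminishing returns follow by composition. For fixed $T$ and
random $\mathbf e$, the question sequence is uniform. Therefore
\[
  F(x)\le\E_{\mathbf e,\xi}\sum_Ty_{\mathbf e,T,\xi}(x)
       =\E_{\mathbf e,T}\sum_\xi y_{\mathbf e,T,\xi}(x)=\|x\|.
\]
Under an honest strategy, the bits read depend only on $\mathbf e$. So for all
$\mathbf e,\xi$ some $T$ has $y_{\mathbf e,T,\xi}=1$, and the value is $1$.

Now fix $P$, abbreviate $y_T=y_{\mathbf e,T,\xi}(\one_P)\in[0,1]$, and put
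$\nu(\mathbf e,\xi)=\sum_Ty_T$. Draw $\mathbf e$, a uniform $T$, and the
questions, and let $\xi$ be the signature produced by $P$. Write $\mathbb P_P$
for the resulting law of $(\mathbf e,\xi)$. It has density $\nu$ with respect to
the law in the definition of $F$.

Let $s_i\in\{\pm1\}$ be the sign of $\mu_{L^0}(e_i^0)-\mu_{L^1}(e_i^1)$, with
zero counted as positive, and let $Z=\frac1r\sum_is_i\xi_i$. Conditioned on $T$
and the $i$th pair, all places except the $i$th planted one are uniform. Hence
$Z$ has mean $\gamma/2$ under $\mathbb P_P$. As $Z\le1$, we get
$\mathbb P_P[Z>\eta/2]\ge(\gamma-\eta)/2$. For uniform $\xi$, this event has
probability at most $\exp(-r\eta^2/8)$ by Hoeffding's inequality. Its part with
$\nu<\Theta+1$ thus has $\mathbb P_P$-probability at most $\eta/2$. Consequently
\begin{equation}\label{eq:heavy}
  \mathbb P_P[\nu\ge\Theta+1]\ge(\gamma-2\eta)/2.
\end{equation}

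For fixed $\mathbf e,\xi$, let $X$ be a sum of independent Bernoulli variables
with means $\rho y_T$. The waste is the average over $\mathbf e,\xi$ of
$\E[X]-\mathbb P[X\ge1]=\E(X-1)^+$. If $\nu\ge\Theta+1$, then
\[
  \E(X-1)^+\ge\tfrac12\E[X\one_{X\ge2}]
  \ge\tfrac12\sum_T\rho y_T\bigl(1-\mathrm e^{-\rho(\nu-y_T)}\bigr)
  \ge\tfrac14\rho\nu\min\{1,\rho\Theta\}.
\]
Averaging and applying~\eqref{eq:heavy} proves the lemma.
\end{proof}

\subsection{Enforcing consistency}

Let $P$ be a strategy. Fixing the questions of all layers but the last leaves a
strategy for the last layer alone, with means $\mu(e)$. The
\emph{inconsistency} of $P$ is
\[
  \iota(P)=\E\bigl[1-|\mu(e)|\bigr],
\]
where the fixed questions and the entry $e$ of the last layer are uniform.

Fix $I$ with $2\le2^I\le m/2$, and put $p=2^{-I}$. For $0\le i\le I$ and a set
$Q$ of the bisection with $|Q|=m2^{i-I}$, define a chain $\Gamma_i(Q)$. The
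chain $\Gamma_0(Q)$ is the single layer on $Q$ of width $w_0$. For $i\ge1$,
concatenate $\Gamma_{i-1}(Q_1)$, $\Gamma_{i-1}(Q_2)$, and the layer on $Q$ of
width $w_i$. Let $\Gamma^I$ be the chain for $i=I$ and the set of all checks.
The sum of $w\log|Q|$ over its layers is
\begin{equation}\label{eq:size}
  \sum_{i=0}^I2^{I-i}w_i\bigl(i+\log(m/2^I)\bigr)=O\bigl(2^I\log(m/2^I)\bigr).
\end{equation}

\begin{lemma}\label{lem:consistency}
There is an admissible function $F$ on $\Gamma^I$ that accepts every codeword
and satisfies $W_F(p\one_P)\ge\frac p{512}(\iota(P)-\varepsilon)$ for every
strategy $P$.
\end{lemma}

\begin{proof}
Set $\omega_0=p^2/256$, $\rho_0=p/2$, and $\varepsilon_0=0$. For $1\le i\le I$,
set
\[
  \pi_i=\frac{2^{-i}+2^{i-I}}8,\quad
  \omega_i=2(1-\pi_i)\omega_{i-1},\quad
  \rho_i=\rho_{i-1}+\omega_{i-1},\quad
  \varepsilon_i=\varepsilon_{i-1}+2\eta_i.
\]
Since $\sum\pi_i\le3/8$, we have $2^ip^2/512\le\omega_i\le2^ip^2/256$. It
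follows that $p/2\le\rho_i\le p$. We construct admissible functions $F_i$ on the
chains $\Gamma_i(Q)$ that accept every codeword and satisfy
\begin{equation}\label{eq:induction}
  W_{F_i}(\rho_i\one_P)\ge\omega_i\bigl(\iota(P)-\varepsilon_i\bigr)^+
  \qquad\text{for every strategy }P.
\end{equation}
The case $i=I$ proves the lemma, because waste is nondecreasing.

\smallskip\noindent\emph{Base case.}
Let $F_0$ be the comparison test of the single layer with itself, with $r=1$ and
a uniform entry $e^0=e^1=e$. At $\rho_0\one_P$, the two values
$y_{e,T,\xi}$ are $\rho_0(1\pm\mu(e))/2$. The waste is the mean of their
product, which is
\[
  \rho_0^2\,\E[1-\mu(e)^2]/4\ge p^2\iota(P)/16\ge\omega_0\iota(P).
\]

\smallskip\noindent\emph{Induction step.}
For $k\in\{1,2\}$, let $U_k$ be the last layer of $\Gamma_{i-1}(Q_k)$. On the
part of $\Gamma_i(Q)$ that begins with $U_k$, let $C_k$ be the comparison test
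between $U_k$ and the final layer, with $r=w_{i-1}$ and a uniform entry
$e^0=e^1\in Q_k\times[D]$. Define
\[
  F_i=(1-\pi_i)\,F_{i-1}\circ F_{i-1}\circ\Av
      +\frac{\pi_i}2\bigl(\Av\circ C_1+\Av\circ C_2\bigr).
\]
Here the two copies of $F_{i-1}$ act on the two subchains, and each $\Av$ acts
on the remaining layers. This function is admissible and accepts every codeword.

Fix $P$. Let $\iota_k$ be the inconsistency of $P$ truncated after $U_k$. Let
$\gamma_k$ be the discrepancy for $C_k$, averaged over the questions before
$U_k$. Fix those questions and an entry $e\in Q_k\times[D]$. The test $C_k$
compares $\mu_{U_k}(e)$ with the average of the final-layer means $\mu(e)$ over
all remaining questions before the final layer. The average of $|\mu(e)|$ is at
least the absolute value of this average. Hence
\begin{equation}\label{eq:transfer}
  \iota(P)\le\frac12\sum_{k=1}^2(\iota_k+\gamma_k).
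\end{equation}

Consider $F_{i-1}\circ F_{i-1}\circ\Av$ at $\rho_i\one_P$. For a transcript
$\sigma$ of $P$ in the first subchain, let $P_\sigma$ be the strategy it induces
in the second. By induction, the value passed to $\sigma$ is at most
\[
  x_\sigma=\rho_i-\omega_{i-1}\bigl(\iota(P_\sigma)-\varepsilon_{i-1}\bigr)^+,
\]
and $x_\sigma\ge\rho_{i-1}$. All other transcripts receive $0$. Since $F_{i-1}$
and its waste are nondecreasing, the outer copy of $F_{i-1}$ has value at most
$\|x\|-\omega_{i-1}(\iota_1-\varepsilon_{i-1})^+$. By convexity of $a\mapsto a^+$,
the composition wastes at least
$\omega_{i-1}\sum_k(\iota_k-\varepsilon_{i-1})^+$.

By Lemma~\ref{lem:test} with $\Theta=4^i$, together with~\eqref{eq:width} and
$\rho_i\ge p/2$, the function $\Av\circ C_k$ wastes at least
$\frac p{32}\min\{1,p4^i\}(\gamma_k-2\eta_i)^+$. The two summands of $\pi_i$
give
\[
  \pi_i\cdot\frac p{32}\min\{1,p4^i\}\ge\frac{2^ip^2}{256}\ge\omega_i.
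\]
Altogether,
\[
  W_{F_i}(\rho_i\one_P)\ge\frac{\omega_i}2\sum_{k=1}^2
  \Bigl((\iota_k-\varepsilon_{i-1})^++(\gamma_k-2\eta_i)^+\Bigr).
\]
With~\eqref{eq:transfer}, this proves~\eqref{eq:induction}.
\end{proof}

\subsection{Hiding a codeword}

Consider the last layer of $\Gamma^I$ alone. Its width is $w=w_I$. Put
$\lambda=p/2$. For $A\in\mathcal C$, let $B_A$ be the set of transcripts whose
answer differs from the honest answer for $A$ in at most $\zeta w$ places. We
claim that distinct codewords satisfy
\begin{equation}\label{eq:overlap}
  \|\one_{B_A\cap B_{A'}}\|\le2^{-\zeta w}\le\lambda^2/8.
\end{equation}
A transcript in both sets agrees with both codewords outside some set $J$ of
$\lfloor2\zeta w\rfloor$ places. There are at most
$(\mathrm e/\zeta)^{2\zeta w}$ choices of $J$, and at most $2^{2D\zeta w}$ ways
to answer on $J$. By (C1), the codewords differ on at least a $\kappa$ fraction
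of one of the two halves. So for a random question they agree outside $J$ with
probability at most $(1-\kappa)^{(1-2\zeta)w}$. Now~\eqref{eq:overlap} follows
from~\eqref{eq:zeta} and~\eqref{eq:width}.

Balcan and Harvey~\cite{BH18} showed that a submodular function can be made low
on an arbitrary subfamily of many nearly disjoint sets. We need the following
continuous version of this idea.

\begin{lemma}\label{lem:hide}
There are admissible functions $g_\circ$ and $g_A$, $A\in\mathcal C$, on this
layer such that:
\begin{enumerate}
\item $W_{g_\circ}(x)\ge(x(B_A)-\lambda)/2$ for every $A$ and every $x$ with
$\|x\|\le1$.
\item $g_A$ accepts $A$.
\item For every $x$, at most $8/\lambda$ codewords $A$ have
$g_A(x)\ne g_\circ(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\mathcal D\subseteq\mathcal C$ and $x,y$ in the unit cube, define
\begin{gather*}
  u(y)=\|y\|-\frac12\sum_{A\in\mathcal D}\bigl(y(B_A)-\lambda\bigr)^+,\\
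  \tilde u(y)=\begin{cases}\min\{1,u(y)\}&\text{if }\|y\|\le4,\\
                           1&\text{otherwise,}\end{cases}
  \qquad g(x)=\inf_{y\ge x}\tilde u(y).
\end{gather*}
We take $\mathcal D=\mathcal C$ for $g_\circ$, and
$\mathcal D=\mathcal C\setminus\{A\}$ for $g_A$.

Call $A\in\mathcal D$ \emph{active} at $y$ if $y(B_A)>\lambda$. Take any
$t\le8/\lambda$ active codewords, and let $B$ be the union of their sets.
By~\eqref{eq:overlap}, summing over these codewords gives
\begin{equation}\label{eq:active}
  \sum_A\bigl(y(B_A)-\lambda\bigr)
  \le y(B)+\binom t2\frac{\lambda^2}8-t\lambda\le y(B)-\frac{t\lambda}2.
\end{equation}
Suppose $\|y\|\le4$. For $t=8/\lambda$, the left side would be positive and the
right side would not. So fewer than $8/\lambda$ codewords are active,
and~\eqref{eq:active} gives $u(y)\ge\|y\|/2$. It follows that $\tilde u\ge0$,
and that $\tilde u(y)<1$ implies $\|y\|<2$.

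\smallskip\noindent\emph{Admissibility.}
Clearly $g$ is nondecreasing and $0\le g(x)\le\min\{1,\|x\|\}$. The function $u$
is concave. It also satisfies $u(y\vee y')+u(y\wedge y')\le u(y)+u(y')$, since
it is a sum of concave functions of nonnegative linear forms.

Along an axis-parallel segment, $\|y\|$ changes by at most $1$. So either
$\tilde u=1$ on the whole segment, or $\|y\|\le3$ on the whole segment. In both
cases $\tilde u$ is concave on it. Consequently
$g(x)=\min_Z\tilde u(x\vee\one_Z)$, where $Z$ ranges over sets of transcripts.
Thus the infimum is attained, and $g$ is concave in each coordinate.

Next, $g(x\vee x')+g(x\wedge x')\le g(x)+g(x')$. If $g(x)$ or $g(x')$ equals
$1$, this follows from monotonicity. Otherwise the minimizers $y,y'$ satisfy
$\|y\vee y'\|\le4$, and it follows from the same inequality for $u$. So the gain
from raising one coordinate does not grow when other coordinates are raised. By
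concavity, it does not grow when the same coordinate is raised. Adding the
coordinates of an increment one at a time proves diminishing returns.

\smallskip\noindent\emph{The three properties.}
The first holds because $g_\circ(x)\le u(x)$. For the second, let
$y\ge\one_{P_A}$ with $\|y\|\le4$, and apply~\eqref{eq:active} to all $t$ active
codewords, none of which is $A$. Since $P_A\subseteq B_A$,
\eqref{eq:overlap} gives $y(B)\le\|y\|-1+t\lambda^2/8$. Hence
$u(y)\ge(\|y\|+1)/2\ge1$. For the third, note that $g_\circ\le g_A\le1$. If
$g_\circ(x)<1$, fix a minimizer $y$ for $g_\circ(x)$. Then $g_A(x)=g_\circ(x)$
unless $A$ is active at $y$.
\end{proof}

We need one more test on this layer. Let $C_0$ be the comparison test of the
layer with itself, with $r=w_I$, where $e^0$ is a uniform entry and $e^1$ is
uniform among the entries referring to the same position. Then $e^1$ is uniform
as well. With $F$ from Lemma~\ref{lem:consistency}, define on $\Gamma^I$
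\[
  G^I_\star=\tfrac13\bigl(F+\Av\circ C_0+\Av\circ g_\star\bigr),
  \qquad\star\in\mathcal C\cup\{\circ\}.
\]
These functions are admissible, and $G^I_A$ accepts $A$.

\begin{lemma}\label{lem:gadget}
Let $\delta=\varepsilon/1536$. Every strategy $P$ on $\Gamma^I$ satisfies
$W_{G^I_\circ}(p\one_P)\ge\delta p$.
\end{lemma}

\begin{proof}
Let $\bar\gamma$ be the discrepancy for $C_0$, averaged over the questions
before the last layer. If $\iota(P)>2\varepsilon$, then $F$ wastes at least
$\varepsilon p/512$. If $\bar\gamma>2\varepsilon$, then $\Av\circ C_0$ wastes at
least $\varepsilon p/8$, by Lemma~\ref{lem:test} with $\Theta=4^{I+1}$ and
$\eta=\eta_{I+1}$. So assume that both are at most $2\varepsilon$.

Fix the earlier questions. Let $P'$ be the resulting strategy of the last layer,
with means $\mu(e)$, inconsistency $\iota$, and discrepancy $\gamma$. For a
position $j$, let $\bar\mu_j$ be the average of $\mu(e)$ over the entries
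referring to $j$, and let $a_j\in\{\pm1\}$ be its sign. Writing $j(e)$ for the
position of $e$, we have $\E_e|\mu(e)-\bar\mu_{j(e)}|\le\gamma$. Therefore
\[
  \E_e\bigl[1-a_{j(e)}\mu(e)\bigr]=\E_e\bigl[1-|\bar\mu_{j(e)}|\bigr]
  \le\iota+\gamma.
\]
So a random answered bit differs from $a$ with probability at most
$(\iota+\gamma)/2$. In a random place of a random question, the answer differs
from $a$ with probability at most $\alpha=D(\iota+\gamma)/2$. The check $R$ in
that place is uniform and the answer lies in $\Omega_R$, so (C2) applies with
this $\alpha$. We obtain a codeword $A$ from which the answer differs with
probability at most $\alpha+\alpha/\kappa\le D(\iota+\gamma)/\kappa$. By
Markov's inequality over the $2w$ places,
\[
  \one_{P'}(B_A)\ge1-\frac{2D(\iota+\gamma)}{\kappa\zeta}
  =1-\frac{\iota+\gamma}{16\varepsilon}.
\]
On average over the earlier questions, the right side is at least $3/4$. By
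Lemma~\ref{lem:hide}, the function $\Av\circ g_\circ$ wastes at least
$(3p/4-p/2)/2=p/8$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:instance}]
Start with the empty chain and the identity function. For $I=1,\dots,\log h$ in
this order, do the following $\lceil1/\delta\rceil$ times: put $\Gamma^I$ in
front of the current chain, and compose $G^I_\star$ with the current function.
Let $f_\star$ be the final function on indicator vectors, ignoring junction
vertices. By~\eqref{eq:size}, the graph of the final chain has
\[
  \log n_0=\sum_{I=1}^{\log h}O\bigl(2^I\log(m/2^I)\bigr)=O\bigl(h\log(m/h)\bigr).
\]

For $\star=\circ$, let $\rho$ be the largest value of a strategy under the
current function. Initially $\rho=1$. After one composition, the largest value
is at most $\max_PG^I_\circ(\rho\one_P)\le\rho$. If $\rho\ge2^{-I}$, it is at
most $\rho-\delta2^{-I}$, by Lemma~\ref{lem:gadget} and monotonicity of waste.
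So the steps for $I$ take $\rho$ from at most $2^{1-I}$ to at most $2^{-I}$.
This proves the first property. The second holds because every $G^I_A$ accepts
$A$.

The evaluation of $f_\circ(X)$ uses a function $g_\circ$ at most once for each
copy of a layer in the graph, and so at most $n_0$ times. Each use excludes at
most $8/\lambda\le16h$ codewords by Lemma~\ref{lem:hide}. For every other $A$,
all intermediate values of $f_A(X)$ and $f_\circ(X)$ coincide, by induction from
the innermost function outwards.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a large $m$ for which the code exists. Let $n\ge2$ be the least integer
with $(8/\kappa)\,q(n+1)\log(n+1)>m$, and write $q=q(n)$. Then $n\to\infty$ as
$m\to\infty$, and
\[
  (8/\kappa)\,q\log n\le m\le(32/\kappa)\,q\log n.
\]
In particular, $|\mathcal C|\ge n^{8q}$. Put $\alpha=c\log n/\log q$. If
$\alpha<1$, there is nothing to prove for this $n$. Otherwise let $h$ be the
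power of two in $[8\alpha,16\alpha)$. For small $c$ we have
$h\le\min\{n,m/2\}$ and
\[
  h\log(m/h)\le16c\,\frac{\log n}{\log q}\,\log\frac{4q\log q}{\kappa c}
  \le16c\Bigl(2+\log\frac4{\kappa c}\Bigr)\log n.
\]
So a sufficiently small absolute constant $c$ ensures $n_0\le n$ in
Lemma~\ref{lem:instance}. Append a path of vertices without value to reach
exactly $n$ vertices, and give all arcs length zero.

To make the oracle answers short, replace each function $f_\star$ by
\[
  \hat f_\star(X)=\frac{\lfloor hn^2f_\star(X)\rfloor+|X|(2n-|X|)}{hn^2}.
\]
This function is normalized and monotone. It is submodular because the quadratic
term has second differences $-2$, while rounding changes a second difference by
less than $2$. Every path has value at most $2/h$ under $\hat f_\circ$, and the
optimum under $\hat f_A$ lies in $[1,2]$.

Fix the random choices of the algorithm and run it on $\hat f_\circ$. Count its
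output as one more query. For a uniformly random $A\in\mathcal C$, the
probability that $\hat f_A$ differs from $\hat f_\circ$ on one of these queries
is at most
\[
  (n^q+1)\cdot16hn/n^{8q}\le1/h.
\]
If they do not differ, the algorithm behaves identically on $\hat f_A$ and gets
value at most $2/h$. Hence, for some $A$, its expected value on $\hat f_A$ is at
most $4/h\le\OPT/(2\alpha)$.
\end{proof}

\end{document}
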